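\documentclass[10pt]{amsart}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fu}{\mathfrak u}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\ddb}{\partial\bar\partial}

\begin{document}

\title[Integrals of Weyl invariants on K\"ahler manifolds]
{Integrals of Weyl invariants, Futaki invariants and variational equations on K\"ahler manifolds}
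\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, in every dimension and weight, all local invariants of a K\"ahler metric, a
Hermitian bundle and a holomorphic vector field whose integral does not depend on the metrics.
Up to a divergence they are equivariant Chern forms and their conjugates, so the Futaki--Morita
invariants exhaust the local invariants of holomorphic vector fields. By the same method we
classify the covariant equations that are variational and, in dimension at least two, the
covariant star products with separation of variables.
\end{abstract}

\maketitle

\section{Introduction}

A Weyl invariant of a metric is a linear combination of complete contractions of covariant
derivatives of the curvature. The coefficients of the heat kernel and of the Bergman kernel are
of this kind. On K\"ahler manifolds, Xu \cite{Xu} used digraphs to decide when a polynomial in
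the derivatives of the metric is independent of the coordinates. Index theory and the theory of
canonical metrics lead to the next question: when is the \emph{integral} of a Weyl invariant
independent of the metric? For Riemannian manifolds this is Singer's problem. Gilkey \cite{Gil}
showed that the integrand is then a characteristic form plus a divergence, and Anderson
\cite{And1} solved the related inverse problem of the calculus of variations.

Alexakis and Hirachi \cite{AH} posed the problem for metrics in a fixed K\"ahler class. Say that
$P$ has weight $k$ if $P(tg)=t^{-k}P(g)$. In complex dimension $n$ they solved the problem for
$k\leq n+1$, and in that range they obtained an identity valid in all dimensions. They observed
that no such identity can be expected for larger weights, where the problem in dimension $n$
remained unanswered.

A larger supply of metric-independent integrals appears when there is a holomorphic vector
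field. The best known is Futaki's obstruction \cite{Fut1} to K\"ahler--Einstein metrics. Its
generalizations \cite{Ban,FM,Fut2} obstruct harmonic Chern forms and asymptotic Chow
semistability. All of them can be expressed through the integrals
\begin{equation}\label{eqFM}
\int_X\Phi(\Theta+\mu),
\end{equation}
which go back to Bott \cite{Bot}. Here $\Phi$ is an invariant polynomial, $\Theta$ is the
curvature, including the K\"ahler form, and $\mu$ is the moment of the vector field. It is
natural to ask whether some other local expression, with any number of derivatives, gives a new
obstruction.

Our main result, Theorem \ref{main}, answers both questions. Let $P$ be a top-degree form built
locally from a K\"ahler metric, a Hermitian holomorphic bundle and a holomorphic vector field,
with polynomial dependence on the vector field, its potential and their conjugates. If
$\int P$ does not depend on the metrics, then
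\begin{equation}\label{eqmain}
P=\Phi(\Theta+\mu)_{\rm top}+\overline{\Phi'(\Theta+\mu)}_{\rm top}+d\beta,
\end{equation}
where $\Phi,\Phi'$ are invariant polynomials and $\beta$ is again given by a local formula.
There is no restriction on the dimension or the weight, and the dependence on the curvature may
be smooth instead of polynomial. We know of no earlier uniqueness theorem for invariants of
Futaki type.

The equations for canonical metrics raise a similar question. The constant scalar curvature and
Hermitian--Einstein equations, and the $Z$-critical equations of \cite{Der,DMS}, are
Euler--Lagrange equations of Bott--Chern functionals \cite{BC,Don,Mab}. In Theorem \ref{var} we
prove that \emph{every} covariant variational equation comes from the sum of a Bott--Chern
functional, which is unique, and the integral of a local invariant.

In deformation quantization, Xu \cite[Theorem 5.1]{Xu} gave explicit star products whose
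Karabegov forms consist of the K\"ahler form, the Ricci form and $\ddb$ of a sum over strongly
connected graphs. In Theorem \ref{closed} we prove a $\ddb$-lemma for forms given by local
formulas. It implies that for $n\geq2$ every covariant star product with separation of variables
has a Karabegov form of this shape, once all stable graphs are allowed (Corollary \ref{star}).

In Section \ref{secnat} we reduce these problems to Lie algebra cohomology. This step follows the
method of the invariant variational bicomplex of Anderson and Pohjanpelto \cite{And2,AP}. In
Section \ref{secformal} we compute the cohomology of the Lie algebra of formal vector fields and
gauge transformations with coefficients in polynomial functions on that algebra. With trivial
coefficients the answer is known \cite{GF,Kho1}. For vector fields alone it is due to Gelfand,
Feigin and Fuks \cite{GFF} in degree one and to Khoroshkin \cite{Kho2} in all degrees. We need
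the gauge transformations as well, since they carry the K\"ahler class. We give a different and
short proof that covers this case, by localizing at the vector fields that vanish at the origin.

\section{Natural forms}\label{secnat}

Fix $n\geq1$ and $r\geq0$. Let $(X,\omega)$ be a K\"ahler manifold of dimension $n$ with metric
$g$, and let $(E,h)$ be a Hermitian holomorphic vector bundle of rank $r$. The case $r=0$ is
that of a K\"ahler metric alone. Locally we write $\omega=\sqrt{-1}\,\ddb\phi$ and regard
$e^{-\phi}$ as a metric on a trivial line bundle $L$. The metric $H=(g,e^{-\phi},h)$ on
$TX\oplus L\oplus E$ has Chern connection $\nabla$, with connection form
$\Gamma=H^{-1}\partial H$ and curvature $\Theta=\bar\partial\Gamma$. These take values in
$$\fg=\gl_n\oplus\fk,\qquad \fk=\gl_1\oplus\gl_r.$$
Let $U=U(n)\times U(1)\times U(r)$, let $G$ be its complexification, and let
$R=\bigoplus_kR_k$ be the graded ring of $G$-invariant polynomials on $\fg$. The forms
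$\Phi(\Theta)$ with $\Phi\in R$ are the polynomials in $\omega$ and the Chern forms of $TX$ and
$E$. We call all of them \emph{Chern forms}.

\begin{definition}
A \emph{lifted vector field} $\xi$ consists of a holomorphic vector field $V$, a holomorphic
lift of $V$ to $E$, and a function $u$ such that $u-V\phi$ is locally holomorphic. When $\omega$
is replaced by $\omega+\sqrt{-1}\,\ddb\psi$, the function $u$ is replaced by $u+V\psi$.
\end{definition}

Locally, $u$ amounts to a lift of $V$ to $L$. Thus $\xi$ is locally a pair $(V,f)$, where $f$ is
a holomorphic function with values in $\fk$. The \emph{moment} of $\xi$ is the endomorphism
$$\mu=\nabla_V-\mathcal L_\xi=H^{-1}\mathcal L_\xi H$$
of $TX\oplus L\oplus E$. Its component on $L$ is $-u$.

Let $\fh$ be the Lie algebra of Taylor series at $0\in\C^n$ of pairs $(V,f)$. It is graded,
$\fh=\prod_{k\geq-1}\fh_k$, where $\fh_k$ consists of the pairs with $V$ of degree $k+1$ and $f$
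of degree $k$. We have $\fh_0=\fg$, and we put
$$T=\fh_{-1}\cong\C^n,\qquad \fb=\fh_{\geq0},\qquad \fn=\fh_{\geq1}.$$
All duals and cochains are continuous, that is, they involve finitely many Taylor coefficients.
Let $A=\bigoplus_lA_l=S\fh^*$ be the ring of polynomial functions on $\fh$.

By Bochner's normalization \cite{Boc}, at each point there are formal holomorphic coordinates,
and frames of $L$ and $E$, in which
\begin{equation}\label{eqnormal}
\phi=|z|^2+\sum_{|\alpha|,|\beta|\geq2}\phi_{\alpha\bar\beta}z^\alpha\bar z^\beta,\qquad
h=1+\sum_{|\alpha|,|\beta|\geq1}h_{\alpha\bar\beta}z^\alpha\bar z^\beta .
\end{equation}
They are unique up to $U$. Let $\cN$ be the real vector space of all coefficients in
\eqref{eqnormal}.

\begin{definition}\label{dfnat}
A \emph{natural $j$-form of degree $(l,m)$ in $\xi$} is a $U$-equivariant polynomial map
$$\cN\longrightarrow A_l\otimes\bar A_m\otimes\Lambda^j(T^*\oplus\bar T^*),$$
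evaluated at each point of $X$ in normal coordinates and frames. If $\xi$ is not mentioned, then
$l=m=0$.
\end{definition}

By Weyl's theorem, natural forms are the linear combinations of contractions of covariant
derivatives of $\Theta$, $V$, $\mu$ and their conjugates. For $r=0$ the natural functions are
the Weyl invariants, spanned by the stable graphs of \cite{Xu}. In Sections
\ref{secnat}--\ref{secvar} one may replace ``polynomial map'' in Definition \ref{dfnat} by
``smooth map depending on finitely many coordinates''. The proofs do not change.

A \emph{variation} is a pair $(\dot\phi,h^{-1}\dot h)$, which after complexification is an
arbitrary section of $\C\oplus\operatorname{End}E$. Fix $(l,m)$. Let $\Omega^{j,s}$ be the space
of natural $j$-forms that are in addition alternating multilinear differential operators in $s$
variations. It is a bicomplex under the exterior derivative $d$ of $X$ and the exterior
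derivative $\delta$ in the direction of the metrics, with $\xi$ held fixed. For $s\geq1$ put
$\cE^s=\Omega^{2n,s}/d\Omega^{2n-1,s}$. We shall compute the cohomology of the complex
$$\cV_{l,m}:\qquad \Omega^{0,0}\xrightarrow{d}\cdots\xrightarrow{d}\Omega^{2n,0}
\xrightarrow{\delta}\cE^1\xrightarrow{\delta}\cE^2\xrightarrow{\delta}\cdots,$$
in which $\cE^s$ has degree $2n+s$.

\begin{lemma}\label{rows}
Let $s\geq1$.

(i) The complex $(\Omega^{\bullet,s},d)$ is exact in degrees less than $2n$. The complex
$(\Omega^{\bullet,s},\bar\partial)$ is exact in types $(p,q)$ with $q<n$.

(ii) An element of $\cE^s$ is zero if and only if its integral vanishes for all metrics, all
$\xi$ and all compactly supported variations on a ball.
\end{lemma}
\begin{proof}
Filter by the total number of derivatives on the variations. The symbol of an element of
$\Omega^{j,s}$ is a polynomial in $s$ covectors $\eta_1,\dots,\eta_s$, and $d$ acts on symbols
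as exterior multiplication by $\eta_1+\dots+\eta_s$. The $2n$ components of this covector form a
regular sequence, so the complex of symbols is exact in degrees less than $2n$. It has a
contracting homotopy with constant coefficients in these degrees. After averaging, the homotopy
commutes with $U$ and with the permutations of the variations. Every equivariant symbol is the
symbol of a natural form, obtained by using symmetrized covariant derivatives. So the first
assertion follows by induction on the order. For $\bar\partial$ we use the $n$ components of the
$(0,1)$-part of $\eta_1+\dots+\eta_s$.

For (ii), integrate by parts with $\nabla$ to remove all derivatives from the first variation.
This changes the given form by $d\beta$ with $\beta$ natural. If the integrals vanish, the
resulting form is zero, and it remains to antisymmetrize $\beta$. The converse is Stokes'
theorem.
\end{proof}

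The complexification of the real Lie algebra underlying $\fh$ is $\fh\oplus\bar\fh$. Let $\fu$
be the complexified Lie algebra of $U$ inside it.

\begin{theorem}\label{reduce}
For all $q$ we have
$$H^q(\cV_{l,m})\cong H^q(\fh\oplus\bar\fh,\fu;A_l\otimes\bar A_m).$$
For $l=m=0$ and $q<n$, the $\bar\partial$-cohomology of natural forms in type $(p,q)$ is
isomorphic to $H^q(\fb\oplus\bar\fh,\fu;\Lambda^pT^*)$.
\end{theorem}
\begin{proof}
Let $J$ be the space of infinite jets of pairs $(\phi,h)$ at points of $\C^n$, with $\phi$
strictly plurisubharmonic and $h$ positive. The pseudogroup of holomorphic changes of coordinates
and frames acts on $J$. Consider the differential forms of finite order on $J$ that have degree
$(l,m)$ in the jet of $\xi$ at the base point and are invariant under the pseudogroup. We compute
their de Rham cohomology in two ways.

The cotangent space of $J$ is spanned by $dz$, $d\bar z$ and the contact forms, which are the
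Taylor coefficients of a variation. Passing to normal coordinates identifies the invariant forms
with $\bigoplus\Omega^{j,s}$, and the differential is $d+\delta$. This total complex maps onto
$\cV_{l,m}$, and the kernel is acyclic by Lemma \ref{rows} (i). So its cohomology is
$H^*(\cV_{l,m})$.

Now let $\mathcal G$ be the space of infinite jets at $0$ of holomorphic changes of coordinates
and frames, with arbitrary target point in $\C^n$. The normal form \eqref{eqnormal} says that
$$J=(\mathcal G\times\cN)/U.$$
The pseudogroup acts transitively on $\mathcal G$ and trivially on $\cN$. The invariant forms on
$\mathcal G$ are generated by the components of its $\fh$-valued Maurer--Cartan form and their
conjugates. The jet of $\xi$ in the moving frame is an $\fh$-valued function on $\mathcal G$,
whose differential is given by the adjoint action of the Maurer--Cartan form. Hence the invariant
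forms on $J$ are the $U$-basic elements of the tensor product of complexes
\begin{equation}\label{eqtensor}
C^*(\fh\oplus\bar\fh;A_l\otimes\bar A_m)\otimes\Omega^*(\cN).
\end{equation}

The condition of polynomial dependence on $\cN$ is the same in both descriptions. Indeed, the two
coframes of $J$ are related by a matrix of polynomials on $\cN$. This matrix is homogeneous for
the dilation $z\mapsto tz$, $\phi\mapsto t^2\phi$, under which every coordinate of $\cN$ has
positive weight. It is therefore block triangular with constant diagonal blocks, and its inverse
is polynomial as well.

The radial homotopy operator of $\cN$ commutes with $U$, anticommutes with contraction by $\fu$,
and preserves polynomial forms. It retracts the basic subcomplex of \eqref{eqtensor} onto
$C^*(\fh\oplus\bar\fh,\fu;A_l\otimes\bar A_m)$. This proves the first assertion.

The $T$-component of the Maurer--Cartan form is the normal coframe $dz$. So both descriptions and
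the homotopy respect the filtration by the powers of the ideal generated by $dz^1,\dots,dz^n$.
In the second description, the $p$-th graded piece has cohomology
$H^*(\fb\oplus\bar\fh,\fu;\Lambda^pT^*)$, shifted by $p$. In the first, its differential is
$\bar\partial+\delta$, and by Lemma \ref{rows} (i) only the part $s=0$ contributes for $q<n$.
\end{proof}

\section{Formal vector fields}\label{secformal}

We first recall the case of trivial coefficients. It is due to Gelfand and Fuks \cite{GF} for
vector fields alone, and to Khoroshkin \cite{Kho1} for the algebra $\fh$. The Chern--Weil map
attached to the projection $\fh\to\fg$ is a quasi-isomorphism from the Weil algebra of $\fg$,
taken modulo the ideal generated by $S^{n+1}\fg^*$, to $C^*(\fh)$. The same holds relative to
$\fg$. We use the following consequences.

\begin{lemma}\label{classical}
(i) $H^{2k}(\fh,\fg)\cong R_k$ for $k\leq n$, and all other groups $H^q(\fh,\fg)$ vanish.

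(ii) For $p\leq n$, the group $H^s(\fb,\fg;\Lambda^pT^*)$ is $R_p$ if $s=p$ and is zero
otherwise.

(iii) $H^q(\fh)=0$ for $0<q\leq2n$, and $H^{2n+1}(\fh)\cong R_{n+1}$.
\end{lemma}
\begin{proof}
Part (i) is the relative statement just quoted. The complexes in (i) and (ii) are both built
from the spaces $(\Lambda^pT^*\otimes\Lambda^s\fn^*)^G$. By Weyl's theorem an invariant is a
complete contraction. Each factor $\fn^*$ is symmetric in its lower indices, so it absorbs at
most one of the $p$ alternating indices, and $p\leq s$. Invariance under dilations gives
$p\geq s$. So only $p=s$ occurs, all differentials vanish, and (ii) follows from (i). Finally,
the Weil algebra is acyclic, and the above ideal starts in degree $2n+2$, where its cocycles are
$R_{n+1}$. This gives (iii).
\end{proof}

\begin{theorem}\label{poly}
Let $l\geq1$. Then $H^q(\fh,\fg;A_l)$ is isomorphic to $R_{n+l}$ for $q=2n$ and vanishes for all
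other $q$.
\end{theorem}
\begin{proof}
The Hochschild--Serre spectral sequence of the subalgebra $\fb$ has
$$E_1^{p,s}=H^s\big((C^*(\fn;A_l)\otimes\Lambda^pT^*)^G\big).$$
We show that $E_1^{n,n}\cong R_{n+l}$ and that all other terms vanish.

Let $\widetilde G=G\times\C^*$, where the second factor acts on $A$ by its degree and acts
trivially on $\Lambda\fn^*\otimes\Lambda^pT^*$. For a rational $\widetilde G$-module $M$, let
$M[l]$ be the space of $G$-invariant elements of degree $l$. This is an exact functor. Give
$\fh_k^*$ the \emph{weight} $k$. The weight is measured by the center of $\gl_n$, so
$G$-invariant elements have weight zero.

Since $[\fn,\fh]\subset\fb$, the differential of $C^*(\fn;A)$ is linear over the subring
$\C[T]\subset A$. Therefore
$$C^*(\fn;A)\otimes\Lambda^pT^*=\C[T]\otimes B,\qquad
B=\Lambda\fn^*\otimes S\fb^*\otimes\Lambda^pT^*,$$
is the complex of sections of a $\widetilde G$-equivariant complex $\cB$ of trivial bundles on
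the affine space $T$. The sum of the weight and the degree is zero on $\C[T]$, is preserved by
the differential, and is positive on the generators $\fn^*$ and $\fb^*$ of $B$. Only the part of
$B$ on which this sum equals $l$ contributes to $[l]$. That part is finite dimensional, and we
replace $B$ by it. We have $E_1^{p,s}=\mathbb H^s(T,\cB)[l]$, and there is a long exact sequence
\begin{equation}\label{eqloc}
\cdots\to\mathbb H^s_{\{0\}}(T,\cB)[l]\to\mathbb H^s(T,\cB)[l]\to
\mathbb H^s(T\setminus0,\cB)[l]\to\cdots.
\end{equation}

Consider first the local cohomology. The group $H^i_{\{0\}}(T,\mathcal O)$ vanishes for
$i\neq n$. For $i=n$ it has the basis $v_1^{-a_1}\cdots v_n^{-a_n}$ with all $a_j\geq1$, where
the $v_j$ are coordinates on $T$. Such a monomial has weight $\sum a_j\geq n$ and degree
$-\sum a_j$. All elements of $B$ have weight at least $-p$. So total weight zero forces $p=n$,
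all $a_j=1$, and the factor in $B$ to lie in $S\fg^*\otimes\Lambda^nT^*$. The group $G$ acts
trivially on $(v_1\cdots v_n)^{-1}\otimes\Lambda^nT^*$. Thus the left term of \eqref{eqloc} is
$(S^{n+l}\fg^*)^G=R_{n+l}$ for $p=s=n$, and is zero otherwise.

It remains to show that the right term of \eqref{eqloc} vanishes. The space $T\setminus0$ is the
$\widetilde G$-orbit of $v=\partial/\partial z_n$. So this term is the rational cohomology of the
stabilizer $\widetilde G_v$ with coefficients in the fibre complex $\cB_v$, twisted by the
character defining $[l]$. The unipotent radical of $\widetilde G_v$ has Lie algebra
$\mathfrak v$, spanned by the fields $z_i\,\partial/\partial z_n$ with $i<n$. The stabilizer also
contains the torus that combines the dilation of $z_n$ with the second factor of $\widetilde G$.
We call the grading defined by this torus the \emph{charge}. The charge of a Taylor coefficient
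is
$$\#\{\text{derivatives in }z_n\}-\#\{\text{upper indices equal to }n\}+\text{degree}.$$
The required cohomology is a direct summand of the part of charge $l$ of
$\mathbb H^*(\mathfrak v,\cB_v)$.

The differential of $\cB_v$ is $\delta_0+\delta_1$. Here $\delta_0$ is the Koszul differential
induced by the transpose of $\operatorname{ad}v:\fn\to\fb$, and $\delta_1$ increases the total
number of factors from $\fn^*$ and $\fb^*$ by one. The map $\operatorname{ad}v$ is
differentiation in $z_n$. It is surjective, and its kernel $\mathfrak z$ consists of the elements
of $\fn$ that do not depend on $z_n$. Hence the cohomology of $\delta_0$ lies in
$\Lambda\mathfrak z^*\otimes\Lambda^pT^*$, and $\mathbb H^*(\mathfrak v,\cB_v)$ is, as a module
over the torus, a subquotient of
$$\Lambda\mathfrak v^*\otimes\Lambda\mathfrak z^*\otimes\Lambda^pT^*.$$
Each generator here has degree zero and contains no derivative in $z_n$. So its charge is $0$ or
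$-1$. Since $l\geq1$, the charge $l$ does not occur.
\end{proof}

\begin{corollary}\label{table}
(i) For $q\leq2n$, the group $H^q(\cV_{0,0})$ is isomorphic to $R_{q/2}$ if $q$ is even and
vanishes if $q$ is odd. Moreover $\dim H^{2n+1}(\cV_{0,0})\leq\dim R_{n+1}$.

(ii) If $l\geq1$, then $H^{2n}(\cV_{l,0})\cong R_{n+l}$.

(iii) If $l,m\geq1$, then $H^{2n}(\cV_{l,m})=0$.

(iv) For $q<n$, the $\bar\partial$-cohomology of natural forms in type $(p,q)$ is isomorphic to
$R_p$ if $p=q$ and vanishes otherwise.
\end{corollary}
\begin{proof}
The projection $\fh\oplus\bar\fh\to\fh$ maps $\fu$ isomorphically onto $\fg$. By Theorem
\ref{reduce}, the Hochschild--Serre spectral sequence of the ideal $\bar\fh$ reads
$$E_2^{a,b}=H^a(\fh,\fg;A_l)\otimes H^b(\bar\fh;\bar A_m)\Longrightarrow H^{a+b}(\cV_{l,m}).$$
If $m=0$, the rows $0<b\leq2n$ vanish by Lemma \ref{classical} (iii). So
$H^q(\cV_{l,0})\cong H^q(\fh,\fg;A_l)$ for $q\leq2n$. This gives (ii) and the first part of (i).
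For $l=m=0$, the only nonzero term of total degree $2n+1$ is $E_2^{0,2n+1}\cong R_{n+1}$. If
$l,m\geq1$, then $E_2^{a,b}=0$ for $a\neq2n$ and for $b<2n$. The latter follows from Theorem
\ref{poly} and the spectral sequence of the reductive subalgebra $\bar\fg\subset\bar\fh$. This
proves (iii). For (iv), apply the same argument to $\fb\oplus\bar\fh$ and use Lemma
\ref{classical} (ii).
\end{proof}

\section{Integral invariants}\label{secint}

For $\Phi\in R_{n+l}$, the component $\Phi(\Theta+\mu)_{\rm top}$ is a natural $2n$-form of
degree $(l,0)$ in $\xi$. We recall why its integral over a compact manifold does not depend on
$h$ or on the choice of $\omega$ in its class. We have $(\bar\partial+\iota_V)(\Theta+\mu)=0$.
Along a path of metrics, $\dot\Theta+\dot\mu=(\bar\partial+\iota_V)\dot\Gamma$, where
$\dot\Gamma$ is a global $(1,0)$-form. Hence
$$\frac{d}{dt}\Phi(\Theta+\mu)=(\bar\partial+\iota_V)\langle D\Phi(\Theta+\mu),\dot\Gamma\rangle,$$
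where $D\Phi$ is the differential of $\Phi$. The top component of the right-hand side is exact.

On manifolds, different polynomials $\Phi$ may give the same number \eqref{eqFM}. To separate
them we use orbifolds, on which natural forms are still defined and Stokes' theorem still holds.

\begin{lemma}\label{orbifold}
(i) If $\Phi\in R_k$ is nonzero and $k\leq n$, then $\Phi(\Theta)$ is neither $d$-exact nor
$\bar\partial$-exact on some compact K\"ahler orbifold of dimension $n$.

(ii) If $\Phi\in R_{n+l}$ is nonzero and $l\geq0$, then \eqref{eqFM} is nonzero for some such
orbifold and some $\xi$.
\end{lemma}
\begin{proof}
Take the weighted projective space $\mathbb P(a_0,\dots,a_n)$ with $L=\mathcal O(b_0)$ and
$E=\bigoplus_{i=1}^r\mathcal O(b_i)$, where all $a_j,b_i$ are positive integers. Let $\xi$ act
with weights $\lambda_j$ on the homogeneous coordinates and with weights $\kappa_i$ on the
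fibres. Let $x$ be the hyperplane class. By the Euler sequence, the equivariant Chern roots of
$TX\oplus\mathcal O$ are $y_j=a_jx+\lambda_j$, and those of $L\oplus E$ are
$w_i=b_ix+\kappa_i$.

Write $\Phi$ as a polynomial $\hat\Phi(y,w)$, replacing the $i$-th Chern class of $TX$ by the
elementary symmetric function $e_i(y_0,\dots,y_n)$ for $i\leq n$. Since $e_1,\dots,e_{n+1}$ are
algebraically independent, $\hat\Phi$ is nonzero and is not divisible by
$e_{n+1}=y_0\cdots y_n$. Below we omit nonzero normalizing constants.

In (i) the class of $\Phi(\Theta)$ is $\hat\Phi(a,b)x^k$, which is nonzero for suitable $a,b$.
In (ii) put $\Psi=\hat\Phi/(y_0\cdots y_n)$, a homogeneous rational function of degree $l-1$. By
the localization formula, \eqref{eqFM} is the coefficient of $1/x$ in the expansion of
$\Psi(ax+\lambda,bx+\kappa)$ at $x=\infty$. This coefficient is
$$\frac1{l!}\,\frac{d^l}{dt^l}\Big|_{t=0}\Psi(a+t\lambda,b+t\kappa).$$
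Suppose it always vanishes. Positive integer points are Zariski dense, so all derivatives of
$\Psi$ of order $l$ vanish identically. Then $\Psi$ is a polynomial, a contradiction.
\end{proof}

The next lemma shows that the hypothesis of our main theorem has to be tested on one manifold
only.

\begin{lemma}\label{test}
Let $P$ be a natural $2n$-form of degree $(l,m)$ in $\xi$. Suppose that on $\C\mathbb P^n$, with
$E$ trivial, the integral of $P$ is independent of $h$ and of the choice of $\omega$ in its
class, for every K\"ahler class and every $\xi$. Then $\delta P=0$ in $\cE^1$.
\end{lemma}
\begin{proof}
We must show that the Euler--Lagrange expression of $P$ vanishes at every jet of $(\phi,h,\xi)$.
By continuity we may assume $V(0)\neq0$. Represent the jet by germs, and choose coordinates and
frames in which $\xi=(\partial/\partial z_1,0)$.

Let $\chi$ be a cutoff function equal to $1$ on a ball $B$ about $0$, with support in the domain
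of $\phi$ and $h$. Let $\psi$ be a regularized maximum of $0$ and $\log(1+|z|^2)-c$. For suitable
$c>0$, the function $\psi$ vanishes near $0$ and is strictly plurisubharmonic outside a smaller
ball than $B$. For large $C$, the function $\chi\phi+C\psi$ is then the potential on $\C^n$ of a
K\"ahler form on $\C\mathbb P^n$. The matrix $\chi h+1-\chi$ is a metric on the trivial bundle,
and $\xi$ extends to a lifted vector field on $\C\mathbb P^n$. These data have the given jet at
$0$. Varying the metrics near $0$ proves the claim.
\end{proof}

\begin{theorem}\label{main}
Let $P$ be a natural $2n$-form of degree $(l,m)$ in $\xi$. Suppose that on every compact
K\"ahler manifold of dimension $n$ the integral $\int_XP$ is independent of $h$ and of the choice
of $\omega$ in its class. Then there is a natural $(2n-1)$-form $\beta$ such that
$$P=d\beta+\begin{cases}
\Phi(\Theta+\mu)_{\rm top}&\text{if } m=0,\ \text{for a unique }\Phi\in R_{n+l},\\[2pt]
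\overline{\Phi(\Theta+\mu)}_{\rm top}&\text{if } l=0,\ \text{for a unique }\Phi\in R_{n+m},\\[2pt]
0&\text{if } l,m\geq1.
\end{cases}$$
Conversely, every such form has a metric-independent integral.
\end{theorem}
\begin{proof}
The converse was shown at the beginning of this section. By Lemma \ref{test}, both $P$ and the
forms $\Phi(\Theta+\mu)_{\rm top}$ are cocycles of degree $2n$ in the corresponding complexes
$\cV_{l,m}$. For $m=0$ we obtain a linear map $R_{n+l}\to H^{2n}(\cV_{l,0})$. It is injective by
Lemma \ref{orbifold} (ii) and Stokes' theorem. By Corollary \ref{table} (i) and (ii), both spaces
have the same finite dimension, so the map is bijective. The case $l=0$ follows by conjugation.
The remaining case is Corollary \ref{table} (iii).
\end{proof}

A form with general polynomial dependence on $\xi$ splits into homogeneous parts. Replacing
$\xi$ by $t\xi$ with $t\in\C$ shows that each part satisfies the hypothesis. This proves
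\eqref{eqmain}. We record two special cases with $r=0$. The first solves the problem of Alexakis
and Hirachi in all weights.

\begin{corollary}
Let $P$ be a Weyl invariant such that $\int_XP\omega^n$ depends only on the K\"ahler class on
compact K\"ahler manifolds of dimension $n$. Then, in dimension $n$, the form $P\omega^n$ is a
Chern form plus $(\nabla^iT_i+\nabla^{\bar i}T_{\bar i})\,\omega^n$, where $T$ is a natural
$1$-form. If $P$ has weight greater than $n$, the Chern form is zero.
\end{corollary}

\begin{corollary}
Let $P$ be a Weyl invariant such that $\int_XuP\omega^n$ does not depend on the metric in its
class, for all compact K\"ahler manifolds of dimension $n$ and all $(V,u)$. Then this integral
equals \eqref{eqFM} for a fixed $\Phi\in R_{n+1}$. It vanishes identically if $P$ has weight
greater than $n+1$.
\end{corollary}

In both corollaries the last assertion follows by rescaling the metric, because a Chern form of
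degree $k$ contains at most $k$ curvature factors.

\begin{remark}
As in Futaki's theorem, our hypothesis refers to all metrics in the K\"ahler class. We do not
treat integrals that are constant only on the metrics preserved by the real or imaginary part of
$V$.
\end{remark}

\section{Variational equations}\label{secvar}

In this section $l=m=0$. After integration by parts, an element of $\cE^1$ is a one-form
\begin{equation}\label{eqsource}
\mathcal S(\dot\phi,\dot h)=\int_X\big(S_0\,\dot\phi+\operatorname{tr}(S_1h^{-1}\dot h)\big)\,\omega^n
\end{equation}
on the space of metrics, where $S_0$ is a natural function and $S_1$ is a natural endomorphism of
$E$. We call $(S_0,S_1)$ \emph{variational} if $\mathcal S$ is closed on compactly supported
variations. By Lemma \ref{rows} (ii), this means $\delta\mathcal S=0$ in $\cE^2$. On a compact
manifold $\mathcal S$ is then the differential of a functional, since the potentials and the
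Hermitian metrics form convex sets.

For $\Phi\in R_{n+1}$ put
$$Z_\Phi(\dot\phi,\dot h)=\int_X\langle D\Phi(\Theta),H^{-1}\dot H\rangle,\qquad
H^{-1}\dot H=(g^{-1}\dot g,\,-\dot\phi,\,h^{-1}\dot h).$$
This one-form is closed \cite{BC,Don}. Its primitive is the \emph{Bott--Chern functional} of
$\Phi$.

\begin{theorem}\label{var}
The one-form \eqref{eqsource} is variational if and only if
$$\mathcal S=Z_\Phi+\delta\int_XP$$
for some $\Phi\in R_{n+1}$ and some natural $2n$-form $P$. The polynomial $\Phi$ is unique, and
$P$ is unique up to a Chern form and the differential of a natural form.
\end{theorem}
\begin{proof}
We claim that the map $R_{n+1}\to H^{2n+1}(\cV_{0,0})$, $\Phi\mapsto[Z_\Phi]$, is injective.
Suppose $Z_\Phi=\delta\int P$. This is an identity of natural forms modulo $d$, so it holds on
compact orbifolds. Evaluate it on the complex variation $\dot H=\mathcal L_\xi H$, for which
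$H^{-1}\dot H=\mu$. The left-hand side becomes \eqref{eqFM}. By naturality of $P$, the
right-hand side becomes $\int\mathcal L_VP=\int d\,\iota_VP=0$. Lemma \ref{orbifold} (ii) gives
$\Phi=0$.

By Corollary \ref{table} (i) the map is therefore bijective, which is the first assertion. Two
choices of $P$ differ by a cocycle of degree $2n$, and these are described by Theorem \ref{main}.
\end{proof}

\begin{corollary}
Let $r=0$, and let $p(k)$ be the number of partitions of $k$. The variational Weyl invariants of
weight $k$, modulo the Euler--Lagrange expressions of integrals of Weyl invariants, form a space
of dimension
$$p(k)\ \text{ if } k\leq n,\qquad p(n+1)-1\ \text{ if } k=n+1,\qquad 0\ \text{ if } k\geq n+2.$$
\end{corollary}
\begin{proof}
Let $\Phi$ be the product of $\omega^{n+1-k}$ and a monomial of degree $k$ in $c_1,\dots,c_n$.
Then the function $S_0$ attached to $Z_\Phi$ has weight $k$. These products form a basis of
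$R_{n+1}$.
\end{proof}

\begin{example}
On a Riemann surface, $R_2$ is spanned by $\omega^2$, $\omega c_1$ and $c_1^2$. The
corresponding functions $S_0$ are multiples of $1$, the scalar curvature $\rho$, and
$\Delta\rho$. Their primitives are the Aubin--Yau, Mabuchi and Liouville functionals. Thus every
functional of the metric whose gradient is a natural function is a linear combination of these
three, plus the integral of a natural function and a constant.
\end{example}

\section{Closed forms and star products}\label{secstar}

We keep $l=m=0$ and turn to forms of lower degree.

\begin{theorem}\label{closed}
Let $\alpha$ be a natural form of degree less than $2n$ with $d\alpha=0$.

(i) There are a unique $\Phi\in R$ and a natural form $\beta$ with
$\alpha=\Phi(\Theta)+d\beta$, where $\Phi(\Theta)$ has the same degree as $\alpha$.

(ii) If $\alpha$ has type $(p,q)$ with $p,q<n$, then $\alpha=\Phi(\Theta)+\ddb\gamma$ for a
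natural form $\gamma$ of type $(p-1,q-1)$.
\end{theorem}
\begin{proof}
By Lemma \ref{orbifold} (i), the Chern forms inject into both the $d$-cohomology and the
$\bar\partial$-cohomology of natural forms. So (i) follows from Corollary \ref{table} (i).

For (ii), work in the double complex of natural forms modulo Chern forms. By what was just said
and Corollary \ref{table}, this complex is $d$-exact in degrees less than $2n$ and
$\bar\partial$-exact in types $(p',q')$ with $q'<n$. By conjugation it is $\partial$-exact for
$p'<n$. Solve successively
$$\alpha=\bar\partial\beta_1,\qquad \partial\beta_1=-\bar\partial\beta_2,\qquad
\partial\beta_2=-\bar\partial\beta_3,\quad\dots$$
Then $\beta=\sum\beta_i$ satisfies $d\beta=\alpha$, and $\beta_1$ is its component of type
$(p,q-1)$. In the same way, $\alpha=d\beta'$, where all components of $\beta'$ have
antiholomorphic degree at least $q$. The form $\beta-\beta'$ is closed, so it equals $d\tau$.
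Comparing components of type $(p,q-1)$ gives
$\beta_1=\partial\tau^{p-1,q-1}+\bar\partial\tau^{p,q-2}$. Hence
$\alpha=\bar\partial\partial\tau^{p-1,q-1}$.
\end{proof}

Now let $r=0$. Consider a unital star product $f_1\star f_2=\sum_k\nu^kC_k(f_1,f_2)$ with
separation of variables, normalized by
$C_1(f_1,f_2)=g^{i\bar j}\partial_{\bar j}f_1\,\partial_if_2$. We call it \emph{covariant} if
each $C_k$ is given, on all K\"ahler manifolds of dimension $n$, by a fixed linear combination of
complete contractions of covariant derivatives of the curvature, $f_1$ and $f_2$. Karabegov
\cite{Kar} showed that the star products with separation of variables on $(X,\omega)$ correspond
bijectively to the closed formal $(1,1)$-forms $\hat\omega=\nu^{-1}\omega+\omega_0+\nu\omega_1+\cdots$.

\begin{corollary}\label{star}
Let $n\geq2$. A star product with separation of variables is covariant if and only if its
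Karabegov form is
$$\hat\omega=\frac1\nu\,\omega+\sum_{k\geq0}\nu^k\big(a_k\,\omega+b_k\operatorname{Ric}
+\sqrt{-1}\,\ddb P_k\big),$$
where $a_k,b_k\in\C$ and each $P_k$ is a Weyl invariant. The product is unchanged under
$(g,\nu)\mapsto(tg,t\nu)$ if and only if all $a_k$ vanish, $b_k=0$ for $k\geq1$, and each $P_k$
can be taken to be a linear combination of stable graphs of weight $k$.
\end{corollary}
\begin{proof}
Locally $\hat\omega=-\sqrt{-1}\,\bar\partial\big(\sum u_idz^i\big)$, where the formal functions
$u_i$ satisfy $u_i\star z^j-z^j\star u_i=\delta_i^j$. For $k\geq1$, the operator $C_k$
differentiates its first argument at least once, and only in antiholomorphic directions. So if
$\star$ is covariant, this equation determines $\bar\partial u_i$, order by order, as a
polynomial in $g^{-1}$ and the derivatives of $g$. Since $\hat\omega$ does not depend on the
coordinates, each $\omega_k$ is a closed natural $(1,1)$-form. Theorem \ref{closed} (ii) gives
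the stated expression.

Conversely, Gammelgaard's formula \cite{Gam} expresses each $C_k$ as a polynomial in $g^{-1}$ and
the derivatives of the coefficients of $\hat\omega$. So a natural Karabegov form gives a
covariant product. The last assertion follows by comparing weights.
\end{proof}

The condition $n\geq2$ is necessary. On a Riemann surface the natural form $\rho^2\omega$ is
closed, but its integral depends on the metric.

\end{document}
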